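\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fill}{Fill}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}

\title{Boundaries of Hypertrees and Long Simple Cycles:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mathew, Newman, Rabinovich and Rajendraprasad proved that, over $\F_2$, every nontrivial $(d-1)$-cycle on $n$ vertices bounds a collapsible $d$-forest that falls short of a hypertree by at most $\binom{n-1}{d-2}$ simplices, and that there are at least $n-2d$ such forests. Their induction keeps count of alternative fillings, in order to avoid one that cancels the cycle too early. We give a short proof that needs no alternatives: after one well-chosen simplex has been placed, the other fillings can be chosen freely. The three principal results of their paper follow:
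\begin{itemize}
\item the description of all boundaries of $2$-hypertrees;
\item the existence of Hamiltonian $2$-cycles, and of almost Hamiltonian $d$-cycles;
\item the existence of $d$-hypertrees whose average filling-volume is at least $c_d\binom{n-1}{d}$. Here a direct construction replaces a second induction, and $c_d$ becomes singly instead of doubly exponentially small.
\end{itemize}
\end{abstract}

\section{Introduction}

Every nonempty set of vertices of even size is the set of odd-degree vertices of a spanning tree of the complete graph. For a set of two vertices the tree is a Hamiltonian path, and one more edge closes it to a Hamiltonian cycle. In dimension $d$, spanning trees become the hypertrees of Kalai~\cite{Kalai}, and even sets become $(d-1)$-cycles. One is led to ask how large an acyclic set of $d$-simplices with a prescribed boundary can be.

\paragraph{On earlier work.}
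Mathew, Newman, Rabinovich and Rajendraprasad~\cite{MNRR15} answered this question exactly for $d=2$, and up to an error of $\binom{n-1}{d-2}$ in general. Their later paper~\cite{MNRR21} lowers the error to $O(n^{d-3})$; we do not reprove that refinement. Long simple cycles in arbitrary complexes are studied in~\cite{MNR}, large fillings in random $2$-complexes in~\cite{DGK}, and another analogue of Hamiltonian paths in~\cite{DL}.

The method of~\cite{MNRR15,MNRR21} is to choose a vertex of the cycle, fill its link, and cone the filling back to the vertex. (The same coning operation appears in~\cite{LP}, where it is credited to Kalai.) What remains to be filled is a cycle on one vertex fewer. The whole difficulty is that this cycle may be trivial, in which case the construction stops with a forest that is too small. In~\cite{MNRR15} this is overcome by strengthening the induction hypothesis so that it supplies $n-2d$ different fillings, and discarding the harmful one. The case $d=1$ has an induction of its own. The proof for $d=2$ in~\cite{MNRR21} also counts fillings, and checks $n\le 5$ by hand. These are the simplest earlier proofs that we know of.

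\paragraph{Our contribution.}
We keep the operation of filling a link and coning back, and we remove the counting. The substitute is the observation that a cycle has no exposed face. Thus a face $\tau=\{v_1,\dots,v_d\}$ of the cycle has a neighbour $\tau_i$ in the cycle across each facet $\tau\setminus\{v_i\}$. Once a single simplex has been put on $\tau$, the problem falls into $d$ smaller ones, and the $i$-th is nontrivial because it contains $\tau_i$. Solving it uses no simplex through $v_i$, and therefore cannot disturb the other neighbours, which all contain $v_i$.

The $d$ smaller problems are those met by unrolling the recursion of~\cite{MNRR15} along $\tau$, and for $d=1$ our choice of the first simplex is theirs. The new point is that in every dimension this one choice keeps all the smaller problems nontrivial, however they are solved. Hence the induction uses only the existence of one filling, and all $d\ge1$ are treated alike. The number $n-2d$ appears at the end, as the number of choices for the first simplex.

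The longest argument of~\cite{MNRR15} concerns average filling-volume. It uses an induction on the dimension, a second-moment lemma, and two alternating families of relabelled trees. Section~\ref{sec:volume} needs none of these: we take one large filling and duplicate the vertices of the simplex that it fills.

\subsection{Simplicial complexes}

We work over $\F_2$, on a vertex set $V$ of size $n$, often $[n]=\{1,\dots,n\}$.

\paragraph{Chains and cycles.}
A \emph{$d$-simplex} (or \emph{$d$-face}) is a $(d+1)$-subset of $V$, and its \emph{facets} are its $d$-subsets. A \emph{$d$-chain} is a set of $d$-simplices. Chains are added by symmetric difference $\oplus$, and we identify a simplex with the chain that consists of it. The \emph{boundary} $\partial C$ is the set of faces that are facets of an odd number of simplices of $C$. In particular, the boundary of a vertex is $\{\emptyset\}$. The map $\partial$ is linear, and $\partial\partial=0$. A \emph{cycle} is a chain with empty boundary. It is \emph{nontrivial} if it is nonempty, and \emph{simple} if it is a minimal nontrivial cycle. A chain with boundary $Z$ is a \emph{filling} of $Z$.

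\paragraph{Forests and collapsibility.}
A \emph{$d$-forest} is a $d$-chain containing no nontrivial cycle, and a \emph{$d$-hypertree} is a maximal $d$-forest on $V$. A chain is \emph{collapsible} if its simplices can be listed so that each has a facet, called \emph{exposed}, that lies in no later simplex. A collapsible chain is a forest, since the exposed facet of the first simplex of a nonempty subchain belongs to the boundary of that subchain.

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Link and cone.}
For $P\subseteq V$, a chain $C$, and a chain $Y$ on $V\setminus P$, put
\[
\Link_P(C)=\{\sigma\setminus P: P\subseteq\sigma\in C\},
\qquad
\Cone_P(Y)=\{P\cup\sigma:\sigma\in Y\}.
\]
Then $\Link_P(\Cone_P(Y))=Y$, and
\begin{equation}\label{eq:link}
\partial\Link_P(C)=\Link_P(\partial C).
\end{equation}
Indeed, a face $\rho$ disjoint from $P$ belongs to either side exactly when $P\cup\rho$ is a facet of an odd number of simplices of $C$.

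\paragraph{Stars.}
In any dimension, the simplices through a fixed vertex $r$ form a collapsible chain, the \emph{star} of $r$, in which $\sigma\setminus\{r\}$ is an exposed facet of $\sigma$. Let $Z$ be a $(d-1)$-cycle and let $A$ be the set of its faces that miss $r$. Then $Z\oplus\partial\Cone_{\{r\}}(A)$ is a cycle inside the star of $r$, so it is empty. Hence \emph{every cycle has a collapsible filling}.

It also follows that the boundaries of the $d$-simplices through $r$ form a basis of the space of $(d-1)$-cycles. So the $d$-hypertrees are the $d$-forests of size $\binom{n-1}{d}$, and a $(d-1)$-cycle $Z$ has exactly one filling $\Fill(Z,T)$ inside each $d$-hypertree $T$.

\paragraph{The size bound.}
With the convention $\binom{n}{k}=0$ for $k<0$, let
\[
b(n,d)=\binom{n-1}{d}-\binom{n-1}{d-2}=\binom{n}{d}-\binom{n}{d-1}.
\]
Then $b(n,d)\le0$ for $n<2d$. Applying Pascal's rule $b(n,d)=b(n-1,d)+b(n-1,d-1)$ repeatedly to the last term, until $b(n-d,0)=1$ is reached, gives
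\begin{equation}\label{eq:pascal}
b(n,d)=1+\sum_{i=1}^{d}b(n-i,\,d-i+1)\qquad(n>d).
\end{equation}

\section{Which cycles bound hypertrees}

In dimension two, parity is the only obstruction.

\begin{theorem}[{\cite[Theorem 2.1]{MNRR15}}]\label{thm:two}
Let $Z$ be a nontrivial $1$-cycle on $[n]$. Some $2$-hypertree on $[n]$ has boundary $Z$ if and only if $|Z|\equiv\binom{n-1}{2}\pmod 2$.
\end{theorem}

As in~\cite{MNRR15}, we deduce this from the main theorem, which holds in all dimensions.

\begin{theorem}[{\cite[Theorem 2.2]{MNRR15}}]\label{thm:main}
Let $d\ge1$, and let $Z$ be a nontrivial $(d-1)$-cycle on a set $V$ of $n$ vertices. Then $Z$ has a collapsible filling with at least $b(n,d)=\binom{n-1}{d}-\binom{n-1}{d-2}$ simplices. Moreover, it has at least $n-2d$ such fillings.
\end{theorem}

\begin{proof}
We prove the first assertion by induction on $n$, for all $d$ at once. If $n<2d$, any collapsible filling will do. So let $n\ge 2d$.

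Fix a face $\tau=\{v_1,\dots,v_d\}$ of $Z$, and write $P_i=\{v_1,\dots,v_i\}$. Since $\partial Z$ is empty, for each $i$ there is a face $\tau_i\ne\tau$ of $Z$ that contains $\tau\setminus\{v_i\}$. Each $\tau_i$ has just one vertex outside $\tau$. We can therefore choose a vertex $a$ outside $\tau\cup\tau_2\cup\dots\cup\tau_d$ and, if $n>2d$, outside $\tau_1$ as well.

Begin with the simplex $F_{d+1}=\tau\cup\{a\}$, which leaves the cycle $R_d=Z\oplus\partial F_{d+1}$ to be filled. For $i=d,d-1,\dots,1$ we add a chain $F_i$ and set $R_{i-1}=R_i\oplus\partial F_i$, maintaining the following:
\begin{equation}\label{eq:inv}
\text{no face of $R_i$ contains $P_i$, \ and \ $\tau_j\in R_i$ whenever $j\le i$ and $a\notin\tau_j$.}
\end{equation}
This holds for $i=d$, because $\tau$ has been removed and all other facets of $F_{d+1}$ contain $a$.

Given $R_i$, let $L_i=\Link_{P_{i-1}}(R_i)$. By \eqref{eq:link} and \eqref{eq:inv}, this is a $(d-i)$-cycle on the $n-i$ vertices of $V\setminus P_i$. It has a collapsible filling $Y_i$ on these vertices with
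\[
|Y_i|\ge b(n-i,\,d-i+1).
\]
Indeed, if $a\notin\tau_i$, then $L_i$ contains $\tau_i\setminus P_{i-1}$ and induction applies. Otherwise $i=1$ and $n=2d$, and the bound is $0$. Put $F_i=\Cone_{P_{i-1}}(Y_i)$. By \eqref{eq:link}, the link of $P_{i-1}$ in $R_{i-1}$ is $L_i\oplus\partial Y_i=\emptyset$. Also, every simplex of $F_i$ misses $v_i$, while every $\tau_j$ with $j<i$ contains $v_i$, so these faces are unaffected. This proves \eqref{eq:inv} for $i-1$.

Since $P_0=\emptyset$, the last cycle $R_0$ is empty. Thus $F=F_{d+1}\oplus F_d\oplus\dots\oplus F_1$ is a filling of $Z$. The simplices of $F_i$ contain $P_{i-1}$, and those of $F_j$ with $j<i$ do not, as they miss $v_j$. So the $F_i$ are disjoint, and $|F|\ge b(n,d)$ by \eqref{eq:pascal}. For the same reason, $F$ collapses in the order $F_{d+1},F_d,\dots,F_1$: use the facet $\tau$ first, and in $F_i$ use the facets $P_{i-1}\cup\rho$, where $\rho$ runs through the exposed facets in a collapse of $Y_i$. This completes the induction.

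Finally, $\tau\cup\{a\}$ is the only simplex of $F$ that contains $\tau$. Different choices of $a$ therefore give different fillings, and there are at least $n-2d$ choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
A triangle has three edges, so $|\partial C|\equiv|C|\pmod2$ for every $2$-chain $C$. This gives necessity. Conversely, Theorem~\ref{thm:main} provides a forest with boundary $Z$ whose size is $\binom{n-1}{2}-1$ or $\binom{n-1}{2}$. The congruence excludes the first value.
\end{proof}

Extending the forest of Theorem~\ref{thm:main} to a hypertree adds at most $\binom{n-1}{d-2}$ simplices, each with $d+1$ facets. This gives the approximate answer of~\cite{MNRR15} in higher dimensions.

\begin{corollary}
For each nontrivial $(d-1)$-cycle $Z$ on $[n]$, some $d$-hypertree $T$ on $[n]$ satisfies $|Z\oplus\partial T|\le(d+1)\binom{n-1}{d-2}$.
\end{corollary}

\section{On the longest simple $d$-cycles}

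Deleting one simplex from a simple $d$-cycle leaves a forest, so the cycle has at most $\binom{n-1}{d}+1$ simplices. It is called \emph{Hamiltonian} when equality holds. Nontrivial $d$-cycles exist only for $n\ge d+2$.

\begin{theorem}[{\cite[Theorem 3.1]{MNRR15}}]\label{thm:ham}
Let $d\ge1$ and $n\ge d+2$.
\begin{itemize}
\item For $d=2$, there is a Hamiltonian $2$-cycle on $[n]$ exactly when $n\equiv0$ or $3\pmod4$.
\item For every $d$, there is a simple $d$-cycle on $[n]$ with at least $\binom{n-1}{d}-\binom{n-1}{d-2}+1$ simplices.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\sigma$ be a $d$-simplex, and let $F$ be a forest with $\partial F=\partial\sigma$ and $|F|\ge2$. Then $\sigma\notin F$, since otherwise $F\oplus\sigma$ would be a nontrivial cycle in $F$. The cycle $C=F\oplus\sigma$ has size $|F|+1$, and it is simple: a nontrivial cycle $C'\subseteq C$ must contain $\sigma$, so the cycle $C\oplus C'$ lies in $F$ and is empty.

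The second item now follows from Theorem~\ref{thm:main} if $b(n,d)\ge2$. If $b(n,d)\le1$, take the boundary of a $(d+1)$-simplex.

For the first item, note that $\binom{n-1}{2}$ is odd exactly when $n\equiv0$ or $3\pmod4$. In that case Theorem~\ref{thm:two} gives a hypertree $F$ whose boundary is that of a triangle, and $C$ is Hamiltonian. Otherwise $\binom{n-1}{2}+1$ is odd, whereas every $2$-cycle has even size.
\end{proof}

\section{Hypertrees with large average filling-volume}\label{sec:volume}

The \emph{average filling-volume} $\mu(T)$ of a $d$-hypertree $T$ on $[n]$ is the mean of $|\Fill(\partial\sigma,T)|$ over all $d$-simplices $\sigma$ on $[n]$. To make it large, we arrange that a constant fraction of these fillings contain one and the same large forest.

\begin{theorem}\label{thm:volume}
For all $n>d\ge1$ there is a $d$-hypertree $T$ on $[n]$ with
$\mu(T)\ge\frac14(6e)^{-d}\binom{n-1}{d}$.
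\end{theorem}

\begin{proof}
If $n<6d$, then $\binom{n-1}{d}\le(6e)^d$, and every hypertree has $\mu(T)\ge1$. So let $n\ge6d$, and put $m=\lfloor n/2\rfloor+1$ and $\sigma_0=[d+1]$. By Theorem~\ref{thm:main}, there is a forest $F$ on $[m]$ with $\partial F=\partial\sigma_0$ and $|F|\ge b(m,d)$. Extend it to a hypertree $T_0$ on $[m]$.

Let $\pi:[n]\to[m]$ fix $[m]$ pointwise and distribute the other vertices as evenly as possible over $\sigma_0$. Define
\[
T=T_0\cup D,\qquad
D=\{\sigma\subseteq[n]: |\sigma|=d+1,\ \max\sigma>m,\ \pi(\max\sigma)\in\sigma\}.
\]
List $D$ by decreasing largest vertex, ahead of $T_0$. A simplex $\sigma\in D$ with largest vertex $v$ then has the exposed facet $\sigma\setminus\{\pi(v)\}$, so $T$ is a forest. Its size is $\binom{m-1}{d}+\sum_{v=m+1}^n\binom{v-2}{d-1}=\binom{n-1}{d}$, so it is a hypertree.

Let $\pi_*$ be the usual induced map on chains. It sends a simplex to its image if $\pi$ is injective on it, and to zero otherwise, and it commutes with $\partial$. It annihilates the simplices of $D$ and fixes those of $T_0$. Suppose that $\sigma$ is a $d$-simplex with $\pi(\sigma)=\sigma_0$, and let $G=\Fill(\partial\sigma,T)$. Then $G\cap T_0=\pi_*G$ has boundary $\pi_*\partial\sigma=\partial\sigma_0$. Fillings in $T_0$ are unique, so $G\cap T_0=F$ and $|G|\ge|F|$.

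It remains to count. Each vertex of $\sigma_0$ has at least $\frac{n-m+1}{d+1}\ge\frac{n}{2(d+1)}$ preimages. The fraction of $d$-simplices with $\pi(\sigma)=\sigma_0$ is therefore at least
\[
\frac{(d+1)!}{2^{d+1}(d+1)^{d+1}}\ge\frac12(2e)^{-d},
\]
where we used $q!\ge q^qe^{1-q}$. Since $m-d\ge n/3\ge2d$, we also have
\[
|F|\ge\Bigl(1-\frac{d}{m-d+1}\Bigr)\binom md\ge\frac12\cdot\frac{(n/3)^d}{d!}\ge\frac12\,3^{-d}\binom{n-1}{d}.
\]
Multiplying the two bounds proves the theorem.
\end{proof}

\begin{remark}
The constant in~\cite[Theorem 4.3]{MNRR15} is $c_d=16\cdot48^{-3^{d-1}}$. For $d\ge2$ the constant above is larger, because $64(6e)^d<48^{d+1}\le48^{3^{d-1}}$. For $d=1$, a Hamiltonian path has $\mu=(n+1)/3\ge c_1(n-1)$. So that theorem is recovered in full. A passage in the arXiv source file of~\cite{MNRR21}, suppressed in the typeset text, mentions a constant of about $4^{-d}$. We have not seen a proof of that value and do not claim it.
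\end{remark}

\section{A remark on other fields}

Theorem~\ref{thm:main} and its proof carry over to any field, with size and collapsibility referring to supports. Orient the simplices by a vertex order that begins with $v_1,\dots,v_d$. Then \eqref{eq:link} holds for the sets $P_i$ up to the sign $(-1)^i$. The faces $\tau_i$ exist as before, $F_{d+1}$ is the multiple of $\tau\cup\{a\}$ whose boundary cancels $\tau$, and each $F_i$ is given the sign that cancels $L_i$. This argument does not give the exact two-dimensional result over $\Q$, which is stated in~\cite{MNRR15} and proved in~\cite{MNRR21} by a further analysis of small cases.

\end{document}
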